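# The Hurewicz theorem beyond the bottom degree in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Scoccola proved in homotopy type theory that the Hurewicz map of an $(n-1)$-connected type, $n\ge2$, is an isomorphism in degree $n$. We extend this to every degree $m\le 2n-2$. The Hurewicz map has a natural inverse up to an explicit integer that depends only on $m-n$ and whose prime factors are the primes $p\le (m-n+3)/2$. The range of degrees and the set of primes are optimal. For connected H-spaces we prove the analogous statement in all degrees, with primitive homology as the target. We deduce the full form of Serre's finiteness theorem in homotopy type theory. For ordinary spaces, we deduce universal bounds on the orders of all Postnikov invariants of connected H-spaces.

## 1. Introduction

We work in homotopy type theory (HoTT) as in [UF]. We do not assume choice, excluded middle or Whitehead's principle. As in [CS], the reduced homology of a pointed type is
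$$H_m(X;A)=\operatorname{colim}_i\pi_{m+i}(X\wedge K(A,i)).$$
We write $H_m(X)=H_m(X;\mathbb Z)$, and $h:\pi_m(X)\to H_m(X)$ is the Hurewicz homomorphism.

### Previous results

**In HoTT.** Christensen and Scoccola [CS] proved that $\pi_n(X)^{ab}\otimes A\cong H_n(X;A)$ when $X$ is $(n-1)$-connected. Ljungström and Pujet [LP] gave a cellular version. Both concern only the bottom degree, and I know of no result in HoTT that controls $h$ in higher degrees.

Barton and Campion proved that the homotopy groups of spheres are finitely presented, and this is formalised in [BLMM]. That statement does not say which of these groups are finite. Kryazhev [Kr] recently computed the cohomology rings of loop spaces of spheres, and names the lack of a universal coefficient theorem as the main obstacle to computing homotopy groups by Serre's method.

**For ordinary spaces.** The Hurewicz theorem modulo torsion is due to Serre [Se]. Rationally, the homotopy of a connected H-space is its primitive homology, by Cartan–Serre and Milnor–Moore [MM].

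Universal integral bounds are known for connective spectra, by Arlettaz [Ar] and, almost optimally, Mathew [Ma]. They are also known for infinite loop spaces [Be, Ma]. For arbitrary $(n-1)$-connected H-spaces, Arlettaz and Pointet-Tischler [AP] bounded the order of the Postnikov invariant $k^{m+1}$ for $m\le 2n$, with a larger range for iterated loop spaces.

### New results

For $n\ge1$, $s\ge0$ and $J\ge1$, put
$$w(n,s)=1+\Big\lfloor \frac{s}{\min(n,2)}\Big\rfloor,\qquad \rho(J)=\prod_{p\le J\text{ prime}}p^{J-1},$$
$$N=N(n,s)=\rho\big(w(n,s+1)\big)^{7s^3},\qquad N'=N'(n,s)=\rho\big(w(n,s)\big)^{2s^3}.$$
For $n\ge2$ these integers depend only on $s$. The primes dividing $N$ are then those with $p\le(s+3)/2$, and the primes dividing $N'$ are those with $p\le (s+2)/2$.

**Theorem A.** *Let $n\ge2$, let $X$ be a pointed $(n-1)$-connected type, and let $m=n+s$.*

1. *If $m\le 2n-2$, there is a homomorphism $r:H_m(X)\to\pi_m(X)$, natural in $X$, with $rh=N$ and $hr=N$.*
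2. *If $m\le 2n-1$, then $N'$ kills the cokernel of $h:\pi_m(X)\to H_m(X)$.*

For $s=0$ we have $N=1$. This is the integral theorem of [CS], which our proof uses. For $s=1$ we have $N'=1$, so $h$ is onto in degree $n+1$.

An *H-space* is a pointed type with a multiplication for which the base point is a two-sided unit. A class $z\in H_m(Y;A)$ is *primitive* if $\Delta_*z=i_{1*}z+i_{2*}z$ in $H_m(Y\times Y;A)$. Here $\Delta$ is the diagonal and $i_1,i_2$ are the inclusions of the axes. By naturality, every class in the image of $h$ is primitive.

**Theorem B.** *Let $n\ge1$, let $Y$ be an $(n-1)$-connected H-space, and let $m=n+s$ with $s\ge 0$ arbitrary. There is a homomorphism $r:H_m(Y)\to\pi_m(Y)$ such that $rh=N$ and $hr(z)=Nz$ for all primitive $z$. Moreover, $N'z$ lies in the image of $h$ for every primitive $z$.*

Taking $Y=\Omega X$, this identifies every homotopy group of every simply connected type with a group of primitive homology classes, up to universally bounded torsion.

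**Corollary C.** *Let $n,s\ge1$. The group $\pi_{n+1+s}(S^{n+1})$ is finite and killed by $N(n,s)$, unless $n$ is odd and $s=n$. In that case it is merely isomorphic to the direct sum of $\mathbb Z$ and a finite group killed by $N(n,s)$. In particular, for $k\ge3$ the group $\pi_{k+s}(S^k)$ has no $p$-torsion when $s<2p-3$.*

**Corollary D** (classical). *Let $Y$ be an $(n-1)$-connected H-space in ordinary topology, not necessarily of finite type. For every $m>n\ge 1$, the integer $N(n,m-n)$ kills the Postnikov invariant $k^{m+1}(Y)$.*

To my knowledge, A, B and C are new in HoTT, and B and D are new in this generality even for ordinary spaces. For ordinary spaces, A and C are known with smaller exponents. I do not claim that our exponents are optimal.

**Sharpness.** The interpretation of HoTT in spaces gives the following limits.

- The ranges in Theorem A are optimal. The kernel of $h$ contains $\mathbb Z$ for $S^n\vee S^n$ in degree $2n-1$, and the cokernel is $\mathbb Z$ for $S^n\times S^n$ in degree $2n$.
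- For $n\ge2$, no prime factor $p$ of $N$ can be omitted. Put $k=m-(2p-3)\ge n$. By [Se], $\ker h$ contains $p$-torsion for $X=S^k$ in Theorem A(1), and for $Y=\Omega S^{k+1}$ in Theorem B.
- Arbitrary coefficients cannot be allowed above the bottom degree. For $X=S^n\cup_\ell e^{n+1}$ with $\ell$ odd and $n\ge3$, we have $\pi_{n+1}(X)=0$ but $H_{n+1}(X;\mathbb Z/\ell)=\mathbb Z/\ell$.

**Method.** The $d$-th power map of a loop space acts on homotopy groups by $d$. We show that it acts on the kernel and cokernel of $h$ with "eigenvalues" $d^2,d^3,\dots$ only. We track a single self-map, so no infinite coherence data are needed. Nor do we need cell structures or a universal coefficient theorem.

Separating weights by multiplication maps is a classical idea, and the cross effects in §4 go back to Eilenberg and Mac Lane [EM]. The filtration in §5 is a finite version of the Shulman–van Doorn construction of the Serre spectral sequence [vD].

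## 2. Background

A map is *$c$-connected* if its fibres are. It is then bijective on $\pi_l$ for $l\le c$ and onto for $l=c+1$. We write $X\langle c\rangle$ for the fibre of $X\to\|X\|_c$, and $\operatorname{cof}g$ for the cofibre of $g$. Surjectivity and exactness refer to mere existence. We use the following known facts.

**(F1)** [CS] The map $h$ is natural. It is an isomorphism in degree $m$ if $X$ is $(m-1)$-connected, provided $\pi_1(X)$ is abelian when $m=1$.

**(F2)** [CS, vD] The smash product is a functor, with natural equivalences
$$X\wedge Y\simeq Y\wedge X,\qquad \Sigma(X\wedge Y)\simeq\Sigma X\wedge Y,\qquad (X\wedge Y\to_*Z)\simeq(X\to_*(Y\to_*Z)).$$
Let $X$ be $(a-1)$-connected, with $a\ge0$. If $Y$ is $(b-1)$-connected, then $X\wedge Y$ is $(a+b-1)$-connected. For any $Y$, the map $X\wedge Y\to X\wedge\|Y\|_c$ is an equivalence on $(a+c)$-truncations.

**(F3)** [BDR] The functor $\pi_k$ is an equivalence from pointed $(k-1)$-connected $k$-types to groups if $k=1$, and to abelian groups if $k\ge2$. Pointed maps from a $c$-connected type to $X$ lift uniquely to $X\langle c\rangle$.

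**(F4)** (Blakers–Massey [FFLL].) If $U\to V$ is $a$-connected and $U\to V'$ is $b$-connected, with pushout $Z$, then $U\to V\times_ZV'$ is $(a+b)$-connected. In particular (Freudenthal), $\eta:U\to\Omega\Sigma U$ is $2a$-connected when $U$ is pointed and $a$-connected.

**(F5)** [UF, Br, Ri] Pushouts commute with pushouts and with dependent sums. A map of spans with $c$-connected components induces a $c$-connected map of pushouts. For a fibre sequence $F\to E\to B$, the fibre of $\operatorname{cof}(F\to E)\to B$ is the join $F*\Omega B$. The join of an $a$-connected type and a $b$-connected type is $(a+b+2)$-connected.

## 3. Homology and twisted smash products

This section collects standard properties in the form we need; compare [Gr, vD].

**Lemma 1.** *Let $g:U\to V$ be a pointed map of $(L-1)$-connected types, with $L\ge2$. Then $\pi_lU\to\pi_lV\to\pi_l\operatorname{cof}g$ is exact for $l\le2L-2$. For $l\le 2L-3$ it extends to an exact sequence*
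$$\pi_{l+1}\operatorname{cof}g\to\pi_lU\to\pi_lV\to\pi_l\operatorname{cof}g,$$
*natural in commuting squares.*

*Proof.* The map $g$ is $(L-2)$-connected and $U\to1$ is $(L-1)$-connected. By (F4), the map from $U$ to the fibre of $V\to\operatorname{cof}g$ is $(2L-3)$-connected. This gives the first claim. For the second, apply the first to the part $\operatorname{cof}g\to\Sigma U\to\Sigma V$ of the Puppe sequence and use Freudenthal. ∎

For a family $W$ of pointed types over $B$, let $\operatorname{Th}_BW$ be the pushout of $1\leftarrow B\to\sum_bW(b)$. Its universal property is
$$(\operatorname{Th}_BW\to_*Z)\simeq\prod_{b:B}(W(b)\to_*Z).\tag{1}$$
So a diagram of maps out of $\operatorname{Th}_BW$ commutes as soon as it commutes on $W(b)$ for a variable $b$. From (1) and the adjunction in (F2) we get natural equivalences
$$\operatorname{Th}_BS^0\simeq B_+,\qquad \operatorname{Th}_{B\times B'}V\simeq\operatorname{Th}_B\operatorname{Th}_{B'}V,\qquad \operatorname{Th}_B(W\wedge K)\simeq(\operatorname{Th}_BW)\wedge K.\tag{2}$$
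Here $V$ and $K$ are fixed pointed types and $B_+=B+1$.

If $B$ is pointed by $b_0$, define
$$B\wedge W=\operatorname{cof}\big(W(b_0)\to\operatorname{Th}_BW\big).$$
Equivalently, this is the pushout of $2\leftarrow W(b_0)+B\to\sum_bW(b)$.

A pointed map $\tau:B\to B'$, together with pointed maps $W(b)\to W'(\tau b)$, gives a map of these spans. This makes $B\wedge W$ functorial. For constant families and constant fibre maps, it is exactly the usual smash product with its usual functoriality.

**Lemma 2.**

1. *The functors $\operatorname{Th}_B$ and $B\wedge-$ send fibrewise $c$-connected maps, families of $c$-connected types, and fibrewise cofibre sequences to $c$-connected maps, $c$-connected types, and cofibre sequences.*
2. *Let $W'\to W\to W''$ be a fibrewise fibre sequence of $(L-1)$-connected types, with $L\ge2$. Then $\pi_l(B\wedge W')\to\pi_l(B\wedge W)\to\pi_l(B\wedge W'')$ is exact for $l\le2L-2$.*

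*Proof.* As a function of $W$, each corner of the two defining spans preserves $c$-connected maps and pushouts. Both pushouts are contractible when $W=1$. So part 1 follows from (F5).

For part 2, the map $\operatorname{cof}(W'\to W)\to W''$ is fibrewise $(2L-1)$-connected by (F5). Now apply part 1 and Lemma 1. ∎

**Lemma 3.**

1. *Let $X$ be $(c-1)$-connected, with $c\ge0$. Then $H_m(X;A)=0$ for $m<c$. For $m\ge0$ and $i\ge\max(2,m-c+2)$, the natural map $\pi_{m+i}(X\wedge K(A,i))\to H_m(X;A)$ is an isomorphism.*
2. *Homology has natural suspension isomorphisms and natural long exact sequences for cofibre sequences.*
3. *The group $H_m(S^0;A)$ is $A$ for $m=0$ and is zero otherwise. The map $X_+\to X$ is onto on homology, and bijective in positive degrees. Hence the effect of a pointed map on homology depends only on its underlying function.*
4. *For $k\ge2$ and $2\le l\le2k-2$, the functor $G\mapsto\pi_l(X\wedge K(G,k))$ on abelian groups is additive.*

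*Proof.* *Part 1.* The vanishing follows from (F2). Write $K_i=K(A,i)$, so that $K_{i+1}=\|\Sigma K_i\|_{i+1}$. The transition map in the colimit is
$$\pi_{m+i}(X\wedge K_i)\to\pi_{m+i+1}(X\wedge\Sigma K_i)\to\pi_{m+i+1}(X\wedge K_{i+1}).$$
In the stated range the first map is bijective by Freudenthal, since $X\wedge K_i$ is $(c+i-1)$-connected.

Freudenthal also gives $\pi_j\Sigma K_i=0$ for $i+1<j\le2i$. So $\Sigma K_i\to K_{i+1}$ is an equivalence on $2i$-truncations. By (F2), the second map is bijective when $m+i+1\le2i+c$, which holds.

*Part 2.* Use part 1 with $i$ large. The suspension isomorphism follows from (F2) and Freudenthal. Three-term exactness follows from Lemmas 1 and 2. The Puppe sequence then gives the long exact sequence.

*Part 3.* Use $S^0\wedge K_i\simeq K_i$ and the cofibre sequence $S^0\to X_+\to X$, whose first map has a retraction.

*Part 4.* Apply Lemma 2(2) to the split fibre sequence $K(G,k)\to K(G\oplus G',k)\to K(G',k)$. This shows that the functor preserves finite direct sums, so it is additive. ∎

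## 4. Power maps

**Lemma 4.** *Let $Y$ be pointed and $(n-1)$-connected, with $n\ge1$. Let $e_i$ be the endomorphism of $H_m(Y^r;A)$ induced by replacing the $i$-th coordinate with the base point. If $m<rn$, then $\varepsilon_r=\prod_{i=1}^r(1-e_i)$ is zero. In particular, every class in $H_m(Y;A)$ is primitive if $m<2n$.*

*Proof.* We show by induction on $r$ that $\varepsilon_r=0$ on $H_m(\operatorname{Th}_{Y^r}V;A)$ whenever $V$ is $(c-1)$-connected and $m<c+rn$. For $r=0$ the group is zero.

For $r\ge1$, apply $\operatorname{Th}_{Y^{r-1}}$ to $V\to\operatorname{Th}_YV\to Y\wedge V$. We get a cofibre sequence
$$\operatorname{Th}_{Y^{r-1}}V\to\operatorname{Th}_{Y^r}V\to\operatorname{Th}_{Y^{r-1}}(Y\wedge V).$$
The second map commutes with $e_1,\dots,e_{r-1}$, and $Y\wedge V$ is $(c+n-1)$-connected. By induction and exactness, every class $\varepsilon_{r-1}z$ in the middle comes from the left. It is therefore fixed by $e_r$, and so $\varepsilon_rz=0$.

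Taking $V=S^0$ and using Lemma 3(3) proves the first claim. The second follows from $\varepsilon_2\Delta_*=\Delta_*-i_{1*}-i_{2*}$. ∎

On a loop space $Y$, let $[a](y)=y^a$ for $a\in\mathbb N$. By Eckmann–Hilton, $[a]$ acts on homotopy groups as multiplication by $a$. Let $T_a$ be its action on $H_m(Y;A)$. Then $T_0=0$, $T_1=1$ and $T_aT_b=T_{ab}$.

**Lemma 5.** *Let $Y$ be an $(n-1)$-connected loop space, with $n\ge1$, and let $d\in\mathbb N$. Then $T_dz=dz$ for primitive $z$, and*
$$\prod_{j=1}^{\lfloor m/n\rfloor}(T_d-d^j)=0\quad\text{on }H_m(Y;A).$$

*Proof.* Let $\mu:Y^r\to Y$ be multiplication and $\Delta:Y\to Y^r$ the diagonal. Since $[a+1]=\mu\circ([a]\times1)\circ\Delta$, a primitive $z$ satisfies $T_{a+1}z=T_az+z$. This gives the first claim.

Put $R=\lfloor m/n\rfloor$ and
$$D_r=\sum_{i=0}^r(-1)^{r-i}\binom riT_i=\mu_*\varepsilon_r\Delta_*.$$
Then $D_0=0$, and $D_r=0$ for $r>R$ by Lemma 4. Binomial inversion gives $T_a=\sum_{r=1}^R\binom arD_r$ for all $a$.

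Write $f(x)=\prod_{j=1}^R(x-d^j)=\sum_if_ix^i$. Since $T_d^i=T_{d^i}$,
$$f(T_d)=\sum_{r=1}^R\Big(\sum_if_i\binom{d^i}r\Big)D_r.$$
For $1\le r\le R$, write $\binom xr=\sum_{j=1}^rc_{rj}x^j$ with $c_{rj}\in\mathbb Q$. The integer in parentheses equals $\sum_jc_{rj}f(d^j)=0$. ∎

Fix $d\ge2$. From now on, a given self-map of a type makes its homology and homotopy groups into $\mathbb Z[x]$-modules. Loop spaces carry the self-map $[d]$. On $K(G,k)\simeq\Omega K(G,k+1)$, this is the map induced by multiplication by $d$ on $G$, by (F3). Put
$$q_J(x)=\prod_{j=2}^J(x-d^j)\qquad(J\ge1).$$
Thus $q_1=1$, and $q_J$ divides $q_{J'}$ for $J\le J'$.

We will often use two elementary facts. If $M'\to M\to M''$ is exact and polynomials $f,g$ kill $M',M''$ respectively, then $fg$ kills $M$. Likewise, if $f,g$ kill the kernels of two composable maps, then $fg$ kills the kernel of the composite, and the same holds for cokernels.

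**Lemma 6.** *Let $U,V$ be commuting endomorphisms of an abelian group $M$. Suppose $\prod_{i=1}^\alpha(U-d^i)=0$ and $\prod_{j=1}^\beta(V-d^j)=0$, with $\alpha,\beta\ge1$. Then $q_{\alpha+\beta}(UV)=0$.*

*Proof.* For $i,j\ge1$ put $u_i=\prod_{1\le a<i}(U-d^a)$ and $v_j=\prod_{1\le a<j}(V-d^a)$. Let $M_l=\sum_{i+j=l}u_iv_jM$. Then $M_2=M$ and $M_{\alpha+\beta+1}=0$. The identity
$$UV-d^{i+j}=V(U-d^i)+d^i(V-d^j)$$
shows that $(UV-d^l)M_l\subseteq M_{l+1}$. ∎

## 5. Fibrations

Let $f:E\to B$ be a pointed map with fibres $P(b)$, and put $F=P(b_0)$. The square from $F\to1$ to $E\to B$ gives a homomorphism
$$\sigma_m:H_m(F;A)\cong H_{m+1}(\Sigma F;A)\to H_{m+1}(\operatorname{cof}f;A).$$
By naturality, its composite with the connecting map $\partial:H_{m+1}(\operatorname{cof}f;A)\to H_m(E;A)$ is induced by $F\to E$.

Suppose we are given pointed self-maps $\tau_E,\tau_B$ and a pointed homotopy $f\tau_E\sim\tau_Bf$. They induce maps $P(b)\to P(\tau_Bb)$ and a self-map $\tau_F$ of $F$. The maps $\sigma_m$ and $\partial$ are then $\mathbb Z[x]$-linear. We make two assumptions.

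- **(P)** The pairs $(B,\tau_B)$ and $(F,\tau_F)$ are equivalent to loop spaces with their maps $[d]$. They are $(n_B-1)$-connected and $(n_F-1)$-connected respectively, with $n_B,n_F\ge1$.
- **(C)** For each $j$, the family of groups $b\mapsto H_j(\Sigma P(b);A)$ is isomorphic to a constant family.

Condition (C) holds automatically if $B$ is simply connected, because groups form a $1$-type.

**Proposition 7.** *Under these assumptions, put*
$$\Pi_m=\prod_{\substack{i+j=m\\ i\ge n_B,\ j\ge n_F}}q_{\lfloor i/n_B\rfloor+\lfloor j/n_F\rfloor}.$$
*Then $\Pi_m$ kills $\operatorname{coker}\sigma_m$, and $\Pi_{m+1}$ kills $\ker\sigma_m$. Any factors for which $H_j(F;A)=0$ may be omitted.*

*Proof.* **Step 1: reduction to a twisted smash product.** The squares from $P(b)\to1$ to $E\to B$ give pointed maps $\Sigma P(b)\to\operatorname{cof}f$. These assemble to an equivalence
$$\operatorname{Th}_B\Sigma P\simeq\operatorname{cof}f,$$
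because pointed maps from either side to $(Z,z_0)$ form the type $\prod_b\sum_{z:Z}(P(b)\to z_0=z)$. The equivalence commutes with the self-maps. Indeed, by (1) this can be checked on $\Sigma P(b)$, where it is the functoriality of cofibres.

Put $L=m+4$ and $W(b)=\Sigma P(b)\wedge K(A,L)$. Each $W(b)$ is $L$-connected. By (2) and Lemma 3(1), the module map $\sigma_m$ is identified with
$$\pi_{L+m+1}W(b_0)\to\pi_{L+m+1}\operatorname{Th}_BW.$$
Since $L+m+1=2L-3$, Lemma 1 applies. It shows that $\operatorname{coker}\sigma_m$ embeds in $\pi_{L+m+1}(B\wedge W)$, and that $\ker\sigma_m$ is a quotient of $\pi_{L+m+2}(B\wedge W)$.

So let $m'\in\{m,m+1\}$ and $l=L+m'+1\le2L-2$. It suffices to show that $\Pi_{m'}$ kills $\pi_l(B\wedge W)$.

**Step 2: filtering the fibres.** Put $W_{L+1}=W$, and define fibre sequences
$$W_{c+1}(b)\to W_c(b)\to\|W_c(b)\|_c\qquad(c\ge L+1).$$
The maps $W(b)\to W(\tau_Bb)$ induce maps of these sequences. Lemma 2(2) therefore gives exact sequences of modules
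$$\pi_l(B\wedge W_{c+1})\to\pi_l(B\wedge W_c)\to M_c:=\pi_l\big(B\wedge\|W_c\|_c\big).$$
The type $B\wedge W_{l+1}$ is $l$-connected. Hence, given a polynomial killing $M_c$ for each $c$ with $L+1\le c\le l$, the product of these polynomials kills $\pi_l(B\wedge W)$.

**Step 3: the layers.** Fix such a $c$. Put $i=l-c$ and $j=c-L-1$, so that $i+j=m'$. Lemma 3(1) gives natural isomorphisms
$$\pi_cW_c(b)\cong\pi_cW(b)\cong H_{j+1}(\Sigma P(b);A).$$
By (C) and (F3), the family $\|W_c\|_c$ is equivalent to the constant family $K(G,c)$, where $G=H_j(F;A)$. We normalise this equivalence to be the suspension identification at $b_0$.

Under this equivalence, the fibre maps over $\tau_B$ are classified by a function $B\to\operatorname{End}(G)$. Since $B$ is connected and $\operatorname{End}(G)$ is a set, this function is constant. Its value at $b_0$ is $\tau_{F*}$. Consequently
$$M_c\cong\pi_l(B\wedge K(G,c))\cong H_i(B;G),$$
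and $x$ acts as $UV$, where
$$U=(\tau_B\wedge1)_*,\qquad V=(1\wedge K(\tau_{F*},c))_*.$$
These two operators commute. The group $M_c$ vanishes if $i<n_B$. It also vanishes if $G=0$, and in particular if $j<n_F$.

Now let $i\ge n_B$ and $j\ge n_F$. By (P) and Lemma 5, the operator $U$ satisfies the hypothesis of Lemma 6 with $\alpha=\lfloor i/n_B\rfloor$. Likewise $\tau_{F*}$ satisfies it on $G$ with $\beta=\lfloor j/n_F\rfloor$. So does $V$, by the additivity in Lemma 3(4). Thus $q_{\alpha+\beta}$ kills $M_c$. ∎

We only need the case $\{n_B,n_F\}=\{k,k+1\}$. Let $m=k+t$ with $t\ge1$. Then $\Pi_m$ has $\max(t-k,0)$ factors $q_{\alpha+\beta}$. Each satisfies
$$k(\alpha+\beta)+1\le n_B\alpha+n_F\beta\le k+t.$$
So if we put
$$Q_{k,t}=\big(q_{1+\lfloor(t-1)/k\rfloor}\big)^{\max(t-k,0)},$$
then
$$Q_{k,t}\text{ kills }\operatorname{coker}\sigma_{k+t},\qquad Q_{k,t+1}\text{ kills }\ker\sigma_{k+t}.\tag{3}$$

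## 6. Eilenberg–Mac Lane types

**Proposition 8.** *For every abelian group $G$ and all $k,t\ge1$, the module $H_{k+t}(K(G,k))$ is killed by $q_{w(k,t)}^{\,t^2-t+2}$.*

*Proof.* The map $1\to K(G,k+1)$ satisfies (P) and (C), with fibre $K(G,k)$. So (3) applies to
$$\sigma_{k+t}:H_{k+t}(K(G,k);A)\to H_{k+1+t}(K(G,k+1);A).\tag{4}$$
We first go up in $k$ for the group $\mathbb Z$, then exchange the group with the coefficients, and finally go back down. Put $J=1+\lfloor t/2\rfloor$ and $e=1+(t-1)(t-2)/2$.

*Going up.* Take $G=\mathbb Z$ and any $A$. For $k=1$ the fibre is $S^1$, whose homology is concentrated in degree $1$. So the source of (4) is zero, and at most the factor $(i,j)=(t,1)$ is needed in Proposition 7. Therefore $q_J$ kills $H_{2+t}(K(\mathbb Z,2);A)$.

For $k\ge2$, the polynomial $Q_{k,t}$ divides $q_J^{\max(t-k,0)}$. These exponents sum to $e-1$. By the cokernel bound in (3) and induction, $q_J^e$ kills $H_{k+t}(K(\mathbb Z,k);A)$ for all $k\ge2$.

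*Exchanging.* Let $G$ be arbitrary and $k\ge t+2$. Lemma 3(1) and the symmetry of the smash product give group isomorphisms
$$H_{k+t}(K(G,k);\mathbb Z)\cong\pi_{2k+t}\big(K(G,k)\wedge K(\mathbb Z,k)\big)\cong H_{k+t}(K(\mathbb Z,k);G).$$
Since $k+t<2k$, all classes in the two outer groups are primitive. So $x$ acts as $d$ on both, and they are isomorphic as modules. Hence $q_J^e$ kills $H_{k+t}(K(G,k))$.

*Going down.* Now let $k\ge1$ be arbitrary. Apply the kernel bound in (3) to the maps (4) with $A=\mathbb Z$. It follows that $H_{k+t}(K(G,k))$ is killed by
$$q_J^e\prod_{k\le k'\le t}Q_{k',t+1}=q_J^e\prod_{k\le k'\le t}\big(q_{1+\lfloor t/k'\rfloor}\big)^{t+1-k'}.$$
Every index of $q$ here is at most $w(k,t)$. The exponents sum to at most $e+t(t+1)/2=t^2-t+2$. ∎

## 7. Proofs of the main theorems

**Proposition 9.** *Let $Y$ be an $(n-1)$-connected loop space, with $n\ge1$, and let $m=n+s$. Put $u=w(n,s+1)$ and $v=w(n,s)$. Then $q_u^{5s^3}$ kills the kernel of $h:\pi_mY\to H_mY$, and $q_v^{2s^3}$ kills its cokernel.*

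*Proof.* Put $Y_n=Y$, and define fibre sequences
$$Y_{k+1}\to Y_k\xrightarrow{f}B_k=\|Y_k\|_k\simeq K(\pi_kY,k).$$
We first check (P) and (C).

Inductively write $Y_k=\Omega X$, and use the self-maps $[d]$ and $\|[d]\|_k$. The latter is the power map of $K(\pi_kY,k)$, by (F3). The fibre $Y_{k+1}$ is equivalent over $Y_k$ to $\Omega(X\langle k+1\rangle)$. Its induced self-map and its power map both lie over $[d]$, so they agree by (F3). This proves (P).

For (C), we need an isomorphism $H_j(\Sigma P(b_0))\cong H_j(\Sigma P(b))$ for each $b:B_k$. Such isomorphisms form a set, so truncation induction reduces us to $b=|y|$. Multiplication by $y$ is a self-equivalence of $Y_k$ taking the base point to $y$. It induces $P(b_0)\simeq P(|y|)$, which gives the required isomorphism.

Now let $n\le k<m$ and $t=m-k$. The map $H_m(Y_{k+1})\to H_m(Y_k)$ is $\partial\sigma_m$. By exactness, $\operatorname{coker}\partial$ embeds in $H_{k+t}(B_k)$, and $\ker\partial$ is a quotient of $H_{k+t+1}(B_k)$. Also, $Q_{k,t}$ divides $q_{w(k,t)}^{t-1}$. So (3) and Proposition 8 show that
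$$q_{w(k,t)}^{\,t^2+1}\text{ kills }\operatorname{coker}(\partial\sigma_m),\qquad q_{w(k,t+1)}^{\,(t+1)^2+1}\text{ kills }\ker(\partial\sigma_m).$$

By (F1), the map $h$ is the composite
$$\pi_mY\cong\pi_mY_m\cong H_m(Y_m)\to H_m(Y_{m-1})\to\dots\to H_m(Y_n).$$
There are $s$ arrows, one for each $t$ with $1\le t\le s$. For each of them, $w(k,t)\le v$ and $w(k,t+1)\le u$. Moreover $t^2+1\le2s^2$ and $(t+1)^2+1\le5s^2$. Multiplying the polynomials gives the result. ∎

We now let $d$ vary. Write $a_J(d)=q_J(d)=\prod_{j=2}^J(d-d^j)$.

**Lemma 10.** *For $J\ge1$ and $e\ge0$, the integer $\rho(J)^e$ is an integer linear combination of finitely many of the numbers $a_J(d)^e$ with $d\ge2$.*

*Proof.* The case $J=1$ is trivial, so let $J\ge2$. For each prime $p$ dividing the nonzero integer $a_J(2)$, define $d_p$ as follows.

- If $p\le J$, take $d_p=p$. Then $a_J(d_p)$ has $p$-adic valuation $J-1$.
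- If $p>J$, take the least primitive root $d_p\ge2$ modulo $p$. Then $p\nmid a_J(d_p)$, because $0<j-1<p-1$ for $2\le j\le J$.

The greatest common divisor of $a_J(2)^e$ and the numbers $a_J(d_p)^e$ therefore divides $\rho(J)^e$. ∎

**Proof of Theorem B.** First let $Y$ be a loop space, and fix $d\ge2$. Let $z\in H_mY$. Since $q_v$ divides $q_u$, Proposition 9 shows that there merely exists $\alpha\in\pi_mY$ with
$$h\alpha=q_u(x)^{2s^3}z.$$
As $x$ acts on $\pi_mY$ by $d$, the integer $a_u(d)^{5s^3}$ kills $\ker h$. So
$$r_d(z)=a_u(d)^{5s^3}\alpha$$
does not depend on $\alpha$. By unique choice, which is provable in HoTT, this defines a homomorphism $r_d$. It is natural for maps of the form $\Omega g$.

We have $r_dh=a_u(d)^{7s^3}$. For primitive $z$ we have $xz=dz$, so $hr_dz=a_u(d)^{7s^3}z$. By Lemma 10, write $N=\sum_dc_d\,a_u(d)^{7s^3}$ with integers $c_d$ independent of $Y$. Then $r=\sum_dc_dr_d$ has the required properties.

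For primitive $z$, Proposition 9 also shows that $a_v(d)^{2s^3}z$ lies in the image of $h$ for every $d\ge2$. By Lemma 10, so does $N'z$.

Now let $Y$ be any $(n-1)$-connected H-space. The Hopf construction [UF, §8.5] gives a family over $\Sigma Y$ with fibre $Y$, in which transport along the meridian of $y$ is multiplication by $y$. Transporting the unit defines a pointed map $\theta:\Omega\Sigma Y\to Y$, and $\theta\eta$ is homotopic to the identity. After composing $\theta$ with the inverse of the pointed equivalence $\theta\eta$, we may assume that this homotopy is pointed.

The loop space $\Omega\Sigma Y$ is $(n-1)$-connected, and $\eta_*$ preserves primitive classes. So $\theta_*r\eta_*$ has the required properties, by naturality of $h$. Finally, if $N'\eta_*z=h\beta$, then $N'z=h\theta_*\beta$. ∎

**Proof of Theorem A.** Let $Y=\Omega\Sigma X$. By Freudenthal, $\eta_*:\pi_mX\to\pi_mY$ is bijective for $m\le2n-2$ and onto for $m=2n-1$. On homology $\eta_*$ is injective, because $\Sigma\eta$ has a retraction. For $m<2n$, every class in $H_mY$ is primitive by Lemma 4.

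For part 1, put $r_X=\eta_*^{-1}r_Y\eta_*$, where $r_Y$ is the map constructed above for loop spaces. This is natural in $X$, and $r_Xh=N$. We also have $\eta_*hr_X=hr_Y\eta_*=N\eta_*$, so $hr_X=N$.

For part 2, let $z\in H_mX$. By Theorem B and surjectivity on homotopy, there merely exists $\alpha\in\pi_mX$ with $N'\eta_*z=h\eta_*\alpha=\eta_*h\alpha$. Hence $N'z=h\alpha$. ∎

**Proof of Corollary D.** This proof is classical. The Postnikov section $P_mY$ is an $(n-1)$-connected H-space. Theorem B, read in spaces, gives $r:H_m(P_mY)\to\pi_mY$ with $rh=N$. By the universal coefficient theorem, $r$ comes from a class in $H^m(P_mY;\pi_mY)$.

On the fibre $K(\pi_mY,m)$ of $P_mY\to P_{m-1}Y$, this class restricts to $N\iota$, where $\iota$ is the fundamental class. So $N\iota$ transgresses to zero. Since $\iota$ transgresses to $k^{m+1}(Y)$, we get $Nk^{m+1}(Y)=0$. ∎

## 8. Homotopy groups of spheres

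We return to HoTT and prove Corollary C. We use two further known results.

- The symmetry of $S^n\wedge S^n\simeq S^{2n}$ has degree $(-1)^n$ ([Br, Chapter 4], with [Lj]).
- The groups $\pi_m(S^k)$, for $m,k\ge2$, are finitely presented [BLMM]. By Smith normal form, each is merely the direct sum of some $\mathbb Z^a$ and a finite group.

Let $S=S^n$ and $Y=\Omega\Sigma S$. Write $S^{\times l}$ for the cartesian power, and put $H_m^+(U)=H_m(U_+)$.

**Step 1: products of spheres.** For any type $U$, the inclusion $U_+\to(U\times S)_+$ is split by the projection $\mathrm{pr}$. Its cofibre is $\operatorname{Th}_US\simeq\Sigma^n(U_+)$. So, naturally in $U$,
$$H_m^+(U\times S)=H_m^+(U)\oplus\ker\mathrm{pr}_*,\qquad\ker\mathrm{pr}_*\cong H^+_{m-n}(U).\tag{5}$$
By induction, $H^+_{jn}(S^{\times l})$ is a direct sum of copies of $\mathbb Z$, indexed by the $j$-element subsets $I\subseteq\{1,\dots,l\}$. The projection onto the summand $I$ is induced by the map $c_I$ that replaces the coordinates outside $I$ with the base point.

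A permutation of the coordinates acts on $H^+_{jn}(S^{\times j})\cong\mathbb Z$ by the $n$-th power of its sign. To see this, it suffices to treat the transposition of the first two coordinates. Naturality in (5) reduces that case to $H_{2n}(S\times S)\cong H_{2n}(S\wedge S)$, where it is the degree formula above.

**Step 2: the homology of $Y$.** Apply the flattening lemma to the path fibration of $\Sigma S$. It shows that the span
$$Y\xleftarrow{\ \mathrm{pr}\ }Y\times S\xrightarrow{\ \mathrm{act}\ }Y,\qquad \mathrm{act}(y,z)=y\cdot\eta(z),$$
has contractible pushout. So the cofibres of $\mathrm{pr}$ and of $Y\to1$ are equivalent. Comparing their long exact sequences shows that $\mathrm{act}_*$ restricts to an isomorphism $\ker\mathrm{pr}_*\cong H_m(Y)$.

By (5), $H_m(Y)\cong H^+_{m-n}(Y)$ for $m\ge1$. It follows by induction that $H_m(Y)=0$ unless $n$ divides $m$. The same induction shows that
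$$\varphi_j:S^{\times j}\to Y,\qquad \varphi_j(z_1,\dots,z_j)=\eta(z_1)\cdots\eta(z_j),$$
is an isomorphism on $H^+_{jn}$. In particular $H_{jn}(Y)\cong\mathbb Z$ for $j\ge1$.

**Step 3: the squaring map.** We have $[2]\varphi_j=\varphi_{2j}\Delta$, where $\Delta:S^{\times j}\to S^{\times2j}$ is the diagonal. By Step 1, on $H_{jn}$,
$$T_2\varphi_{j*}=\sum_{|I|=j}(\varphi_{2j}c_I\Delta)_*.$$
The terms correspond to the subwords of length $j$ of $z_1\cdots z_jz_1\cdots z_j$. A subword that omits a variable factors through $S^{\times(j-1)}$, so it contributes zero. Each remaining subword lists a subset $D\subseteq\{1,\dots,j\}$ in increasing order, followed by its complement in increasing order. So $T_2$ acts on $H_{jn}(Y)$ by
$$\lambda_j=\sum_D(-1)^{n\cdot\operatorname{inv}D},\qquad\operatorname{inv}D=\#\{(a,b):a\in D,\ b\notin D,\ a>b\}.$$

For $n$ even, $\lambda_j=2^j$. For $n$ odd, consider the pairs $\{1,2\},\{3,4\},\dots$. If $D$ splits some pair, exchange the two elements of the first such pair. This is a sign-reversing involution. There are $2^{\lceil j/2\rceil}$ subsets that split no pair, and $\operatorname{inv}D$ is even for each of them. So $\lambda_j=2^{\lceil j/2\rceil}$.

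Thus, for $j\ge2$, we have $\lambda_j=2$ exactly when $n$ is odd and $j=2$.

**Step 4: conclusion.** Let $m=n+s$ with $s\ge1$, so that $\pi_mY=\pi_{n+1+s}(S^{n+1})$. The image of $h$ lies in $\ker(T_2-2)$. By Steps 2 and 3, this kernel is zero unless $n$ is odd and $s=n$.

Outside that case $h=0$, so $N=rh$ kills $\pi_mY$. Being finitely presented, $\pi_mY$ is then finite.

In the remaining case, $T_2=2$ on $H_mY\cong\mathbb Z$. Proposition 9 with $d=2$ shows that the nonzero integer $a_v(2)^{2s^3}$ kills $\operatorname{coker}h$. Theorem B shows that $N$ kills $\ker h$. So $\pi_mY$ has rank one, and its torsion subgroup is $\ker h$, which is finite and killed by $N$.

The statement about $p$-torsion follows from the list of primes dividing $N$. ∎
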